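\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\T}{\mathcal{T}}

\begin{document}

\title[A Short Proof of Electromagnetic Near-Cloaking]{A Short Proof of the Near-Cloaking Estimate for the Full Maxwell Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Bao and Liu proved that a regularized transformation-optics cloak, lined with a conducting layer, changes the boundary admittance map of the Maxwell equations by $O(\rho^3)$, uniformly in the cloaked content. We give a short variational proof of their theorem in full. Two energy identities and a duality argument show that the electric field, cut off inside the layer, is within $O(\rho^{3/2})$ of the free field in the energy norm. Green's formula then doubles the exponent. The proof uses no layer potentials, no low-frequency asymptotics and no traces on the small inclusion.
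\end{abstract}

\maketitle

\section{Introduction and statement of the main result}

The subject of this paper is the accuracy of approximate electromagnetic (EM) cloaks built by transformation optics \cite{GLU,Leo,PSS}. We give a new proof of the main theorem of Bao and Liu \cite{BL}, whose setting we first recall.

Let $D\Subset\Omega$ be bounded, connected, smooth open sets in $\mathbb{R}^3$ with $0\in D$. Write $D_\rho=\rho D$ and $\Omega_\rho=\rho\Omega$. A medium $(\varepsilon,\mu,\sigma)$ is \emph{regular} if its three tensors are real, symmetric, measurable and bounded, with $\varepsilon,\mu$ uniformly positive definite and $\sigma\geq0$. At a frequency $\omega>0$, the fields $E,H$ in such a medium belong to
\[
X:=H(\nabla\wedge;\Omega)=\{v\in L^2(\Omega)^3;\ \nabla\wedge v\in L^2(\Omega)^3\}
\]
and solve
\begin{equation}\label{eq:Maxwell}
\begin{cases}
\nabla\wedge E=i\omega\mu H,\quad \nabla\wedge H=(\sigma-i\omega\varepsilon)E&\mbox{in $\Omega$},\\
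\nu\wedge E=\psi&\mbox{on $\partial\Omega$}.
\end{cases}
\end{equation}
Here $\nu$ is the outward unit normal, and $\psi$ lies in the space $\T:=TH^{-1/2}_{\mathrm{Div}}(\partial\Omega)$ of tangential $H^{-1/2}$ fields with surface divergence in $H^{-1/2}$. The \emph{admittance map} of the medium sends $\psi$ to $\nu\wedge H|_{\partial\Omega}\in\T$. We call $\omega$ a \emph{free-space eigenvalue} if \eqref{eq:Maxwell} has a nonzero solution with $\psi=0$ in the medium $(I,I,0)$. When it is not, we denote the free fields by $E_0,H_0$ and the free admittance map by $\Lambda_0$.

For small $\rho>0$, let $F:\overline\Omega\to\overline\Omega$ be an orientation-preserving bi-Lipschitz bijection with
\[
F(x)=x\ \ \mbox{on $\partial\Omega$},\qquad F(x)=x/\rho\ \ \mbox{in $D_\rho$}.
\]
Fix constants $\alpha_0,\beta_0,\gamma_0>0$ and define the \emph{virtual medium}
\begin{equation}\label{eq:virtual}
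(\varepsilon_\rho,\mu_\rho,\sigma_\rho)=
\begin{cases}
(I,I,0)&\mbox{in $\Omega\backslash\overline D_\rho$},\\
(\alpha_0I,\beta_0I,\gamma_0\rho^{-2}I)&\mbox{in $S_\rho:=D_\rho\backslash\overline D_{\rho/2}$},\\
(\varepsilon_a,\mu_a,\sigma_a)&\mbox{in $D_{\rho/2}$},
\end{cases}
\end{equation}
where $(\varepsilon_a,\mu_a,\sigma_a)$ is any regular medium. The \emph{physical medium} is its push-forward,
\begin{equation}\label{eq:physical}
(\tilde\varepsilon,\tilde\mu,\tilde\sigma)=(F_*\varepsilon_\rho,F_*\mu_\rho,F_*\sigma_\rho),\qquad
F_*m:=\frac{DF\,m\,DF^T}{\det DF}\circ F^{-1}.
\end{equation}
It consists of a cloak in $\Omega\backslash\overline D$, a conducting layer in $D\backslash\overline D_{1/2}$, and an arbitrary regular content in $D_{1/2}$. The layer is understood to enclose the content, that is, $D_{1/2}\Subset D$. This convention and the continuity of $F$ across $\partial D_\rho$ are both used tacitly in \cite{BL}.

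\begin{thm}[Bao and Liu]\label{thm:main}
Assume that $\omega$ is not a free-space eigenvalue. There are constants $\rho_0,C>0$, depending only on $\omega,\alpha_0,\beta_0,\gamma_0,D$ and $\Omega$, such that for $\rho<\rho_0$ the admittance map $\widetilde\Lambda_\rho$ of the medium \eqref{eq:physical} is well defined and
\[
\|\widetilde\Lambda_\rho-\Lambda_0\|_{\mathcal L(\T,\T)}\leq C\rho^3.
\]
In particular, $\rho_0$ and $C$ do not depend on the cloaked content.
\end{thm}

Some comments on earlier work will place the proof in context. Blowing up a small region instead of a point was proposed in \cite{KSVW}, and a lossy layer was added for the Helmholtz equation in \cite{KOVW}. Liu and Zhou \cite{LZ} treated the Maxwell equations for balls with homogeneous contents; as noted in \cite{BL}, their results show that the exponent $3$ is sharp. The proof of Theorem~\ref{thm:main} in \cite{BL} follows a strategy from \cite{LS}. It bounds the trace of the electric field on $\partial D_\rho$ in a negative Sobolev norm and then estimates the solution of a boundary value problem in $\Omega\backslash\overline D_\rho$. The second step is the long one. It requires two exterior scattering problems, low-frequency asymptotics, the invertibility of static boundary integral operators, and a coupled system of integral equations.

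Bao, Liu and Zou \cite{BLZ} extended the result to scattering data, active contents and more general layers, again through trace estimates and integral representations. Enhanced and partial cloaks are studied in \cite{AKLLY} and \cite{DLU}. Nguyen and Tran \cite{NT} obtained the rate $\rho^3$ in the whole space without a lossy layer. Their constant depends on the content, so their result does not give Theorem~\ref{thm:main}.

Our proof takes place in the fixed domain $\Omega$, and the only auxiliary problem it solves is the free one. Its basic step, Lemma~\ref{lem:local}, is that a field with bounded curl can be made to vanish on $D_\rho$ by a correction of small energy. This supplies the test fields for the whole argument.

The individual techniques are known. The bound obtained from dissipation in the layer is that of \cite{KOVW,LS,BL}, and the cut-off identity is Caccioppoli's. Comparison with a field that vanishes on the inclusion is used for scalar cloaking in \cite{Ng}. Combining a G\aa rding inequality with Aubin--Nitsche duality is Schatz's argument from finite element theory \cite{Sch}; see \cite{Monk2} for the Maxwell equations. Energy and duality estimates for small inclusions of bounded contrast appear in \cite{CV,Gr}. Our contribution is to arrange these techniques so that the content never enters a constant.

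Section 2 proves Theorem~\ref{thm:main} from three estimates. The last of them concerns only the free equations and is proved in Section 3.

\section{Proof of the main theorem}

\subsection{Weak formulation and reduction to the virtual medium}

We write $\|\cdot\|$ for the $L^2(\Omega)$ norm, $\|v\|_X^2=\|v\|^2+\|\nabla\wedge v\|^2$, and $X_0$ for the closure of $C_c^\infty(\Omega)^3$ in $X$. Dot products carry no complex conjugation. A regular medium defines the symmetric bilinear form
\[
a(u,v)=\int_\Omega \mu^{-1}(\nabla\wedge u)\cdot(\nabla\wedge v)-(\omega^2\varepsilon+i\omega\sigma)u\cdot v\ dx,\qquad u,v\in X.
\]
The forms of the free, virtual and physical media are denoted by $a_0$, $a_\rho$ and $\tilde a$. Fix a ball $B\Subset\Omega$ centered at the origin. Throughout, $\rho<1$ is so small that $\Omega_\rho\Subset B$, and $C$ depends only on the quantities listed in Theorem~\ref{thm:main}. Besides elementary properties of Sobolev spaces, we use three standard facts.

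\begin{enumerate}
\item[(i)] \emph{Trace theorem} \cite[Chapter 3]{Monk}. The map $v\mapsto\nu\wedge v|_{\partial\Omega}$ is bounded from $X$ onto $\T$, with kernel $X_0$. The pairing
\[
\langle\nu\wedge h,\phi\rangle=\int_\Omega(\nabla\wedge h)\cdot\phi-h\cdot(\nabla\wedge\phi)\ dx,\qquad h,\phi\in X,
\]
depends only on $\nu\wedge h$ and $\nu\wedge\phi$, and identifies $\T$ with its dual.

\item[(ii)] \emph{Fredholm alternative} (see \cite{CCM}). For each regular medium, $u\mapsto a(u,\cdot)$ is a Fredholm operator of index zero from $X_0$ to its dual. By the assumption on $\omega$, it is invertible for $a=a_0$.

\item[(iii)] \emph{Interior regularity for the Laplacian, with Sobolev embedding} \cite[Chapters 7--9]{GT}. If $g,\Delta g\in L^2(\Omega)$, then $g$ is continuous and
\[
\sup_B|g|+\|\nabla g\|_{L^6(B)}\leq C\|g\|_{H^2(B)}\leq C(\|g\|+\|\Delta g\|).
\]
\end{enumerate}

A field $E\in X$ with trace $\psi$ solves \eqref{eq:Maxwell}, with $H=(i\omega\mu)^{-1}\nabla\wedge E$, if and only if $a(E,\cdot)=0$ on $X_0$. In that case
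\begin{equation}\label{eq:Green}
a(E,\phi)=-i\omega\langle\nu\wedge H,\phi\rangle\qquad\mbox{for all $\phi\in X$}.
\end{equation}
We include a proof of the usual invariance under changes of variables.

\begin{lem}\label{lem:trans}
The pull-back $F^*v=DF^T(v\circ F)$ is an isomorphism of $X$ that preserves tangential traces, and $\tilde a(u,v)=a_\rho(F^*u,F^*v)$.
\end{lem}

\begin{proof}
If $f,h$ are Lipschitz, then $f\nabla h$ has curl $\nabla f\wedge\nabla h$, and it lies in $X_0$ when $f$ or $h$ vanishes on $\partial\Omega$. For $v=f\nabla h$ with $f,h\in C^\infty(\overline\Omega)$ we have $F^*v=(f\circ F)\nabla(h\circ F)$. Hence
\[
F^*v-v\in X_0,\qquad \nabla\wedge F^*v=(\det DF)\,(DF)^{-1}\,(\nabla\wedge v)\circ F.
\]
Sums of such fields are dense in $X$, so both statements hold for all $v\in X$. The same applies to $F^{-1}$. The identity between the forms now follows from \eqref{eq:physical} by changing variables.
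\end{proof}

By Lemma~\ref{lem:trans} and \eqref{eq:Green}, solutions in the physical and virtual media correspond one to one and have the same boundary values $\nu\wedge E$ and $\nu\wedge H$. Theorem~\ref{thm:main} is therefore a consequence of the following result.

\begin{thm}\label{thm:virtual}
Assume that $\omega$ is not a free-space eigenvalue. There are $\rho_0$ and $C$, with the dependence stated in Theorem~\ref{thm:main}, such that for $\rho<\rho_0$ and $\psi\in\T$, problem \eqref{eq:Maxwell} in the medium \eqref{eq:virtual} has a solution $(E_\rho,H_\rho)$. It is unique outside $D_\rho$, and
\begin{equation}\label{eq:main}
\|\nu\wedge(H_\rho-H_0)\|_\T\leq C\rho^3\|\psi\|_\T.
\end{equation}
\end{thm}

\subsection{Proof of Theorem~\ref{thm:virtual}}

We begin with the correction mentioned in the introduction. Multiplying a field by a cut-off at scale $\rho$ would cost a factor $\rho^{-1}$ in the curl. We avoid this by splitting off a gradient first.

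\begin{lem}\label{lem:local}
Let $v\in X$, and suppose that $\nabla\wedge v$ is continuous in $B$ with $|\nabla\wedge v|\leq M$ there. Then there is $v^\sharp\in X_0$ such that
\[
v^\sharp=v\ \ \mbox{in $D_\rho$},\qquad \|v^\sharp\|_X\leq C\big(\|v\|_{L^2(D_\rho)}+\rho^{3/2}M\big).
\]
\end{lem}

\begin{proof}
Put $g=\nabla\wedge v$ and take Poincar\'e's vector potential
\[
z(x)=\int_0^1 t\,g(tx)\wedge x\ dt,\qquad x\in B.
\]
Then $|z(x)|\leq M|x|$ and $\nabla\wedge z=g$. Indeed, for smooth divergence-free $g$ the integrand has curl $\partial_t(t^2g(tx))$, and the general case follows by mollification. Since $B$ is a ball, $v=z+\nabla p$ in $B$ for some $p\in H^1(B)$.

There is $q\in H_0^1(\Omega_\rho)$, which we extend by zero, such that
\[
\nabla q=\nabla p\ \ \mbox{in $D_\rho$},\qquad \|\nabla q\|_{L^2(\Omega_\rho)}\leq C\|\nabla p\|_{L^2(D_\rho)}.
\]
This assertion is invariant under dilation, so it suffices to check it for the pair $D\Subset\Omega$. There one subtracts the mean over $D$, applies a bounded extension operator $H^1(D)\to H_0^1(\Omega)$, and uses Poincar\'e's inequality.

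Fix $\eta\in C_c^\infty(\Omega)$ with $\eta=1$ on $D$, and set $v^\sharp=\eta(\cdot/\rho)z+\nabla q$. This equals $v$ in $D_\rho$. The first term is supported in $\Omega_\rho$, where $|z|\leq C\rho M$. Thus it and its curl are bounded by $CM$, and its $X$-norm is at most $C\rho^{3/2}M$. The second term has no curl, and its norm is at most $C\|v-z\|_{L^2(D_\rho)}$. The estimate follows.
\end{proof}

By (i) and (ii), $\|E_0\|_X\leq C\|\psi\|_\T$. Both $E_0$ and $\nabla\wedge E_0$ solve $\Delta g+\omega^2g=0$, so by (iii) they are continuous and bounded by $C\|\psi\|_\T$ in $B$. Lemma~\ref{lem:local} gives a field $r=E_0^\sharp\in X_0$ with
\begin{equation}\label{eq:r}
E_0-r=0\ \ \mbox{in $D_\rho$},\qquad \|r\|_X\leq C\delta,\qquad\mbox{where }\delta:=\rho^{3/2}\|\psi\|_\T.
\end{equation}

Now let $(E_\rho,H_\rho)$ be any solution in the virtual medium; existence will be shown at the end. Fix a smooth $\chi_1:\mathbb R^3\to[0,1]$ that equals $0$ in $D_{1/2}$ and $1$ outside $D$. Set
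\[
\chi=\chi_1(\cdot/\rho),\qquad w=\chi E_\rho-E_0\in X_0.
\]
Outside $D_\rho$ the medium is free and $\chi=1$. So for every $\phi\in X$ that vanishes in $D_\rho$, \eqref{eq:Green} gives
\begin{equation}\label{eq:w}
a_0(w,\phi)=a_\rho(E_\rho,\phi)-a_0(E_0,\phi)=-i\omega\langle\nu\wedge(H_\rho-H_0),\phi\rangle.
\end{equation}
We shall show that $\|w\|_X\leq C\delta$. The next lemma is the only estimate that involves the layer or the content.

\begin{lem}\label{lem:energy}
The field $w$ satisfies
\begin{align}
\|w\|_{L^2(D_\rho)}&\leq C(\rho\|w\|_X+\delta),\label{eq:inside}\\
\|w\|_X&\leq C(\|w\|+\delta).\label{eq:Garding}
\end{align}
\end{lem}

\begin{proof}
Let $u=E_\rho-(E_0-r)\in X_0$ and $U=\chi u=w+r$. Suppose that $\phi\in X_0$ equals $\overline U$ outside $D_\rho$. Using in turn the equation for $E_\rho$, the vanishing of $E_0-r$ in $D_\rho$, and the equation for $E_0$, we get
\begin{equation}\label{eq:test}
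a_\rho(u,\phi)=-a_\rho(E_0-r,\phi)=-a_0(E_0-r,\overline U)=a_0(r,\overline U).
\end{equation}
By \eqref{eq:r}, the right side has modulus at most $C\delta\|U\|_X$.

First choose $\phi=\overline u$ and take imaginary parts. All tensors are real and symmetric, and $\sigma_a\geq0$, so
\begin{equation}\label{eq:loss}
\omega\gamma_0\rho^{-2}\|u\|_{L^2(S_\rho)}^2\leq\omega\int_\Omega\sigma_\rho u\cdot\overline u\ dx\leq C\delta\|U\|_X.
\end{equation}
Hence $\|U\|_{L^2(D_\rho)}\leq\|u\|_{L^2(S_\rho)}\leq C\rho(\|U\|_X+\delta)$. As $\|U-w\|_X\leq C\delta$, this proves \eqref{eq:inside}.

Next choose $\phi=\chi^2\overline u$, and put $b=\nabla\chi\wedge u$. Since
\[
\chi\nabla\wedge u=\nabla\wedge U-b,\qquad \nabla\wedge(\chi^2u)=\chi(\nabla\wedge U+b),
\]
the real part of \eqref{eq:test} reads
\begin{equation}\label{eq:Cacc}
\int_\Omega\mu_\rho^{-1}(\nabla\wedge U)\cdot(\nabla\wedge\overline U)\ dx
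=\int_\Omega\mu_\rho^{-1}b\cdot\overline b+\omega^2\varepsilon_\rho U\cdot\overline U\ dx+\Re\,a_0(r,\overline U).
\end{equation}
Both $U$ and $b$ vanish in $D_{\rho/2}$, so the content does not appear here. Moreover, $\|b\|^2\leq C\rho^{-2}\|u\|^2_{L^2(S_\rho)}\leq C\delta\|U\|_X$ by \eqref{eq:loss}. Thus $\|U\|_X^2\leq C(\|U\|^2+\delta\|U\|_X)$. It follows that $\|U\|_X\leq C(\|U\|+\delta)$, which proves \eqref{eq:Garding}.
\end{proof}

It remains to control the term $\|w\|$ in \eqref{eq:Garding}. This is done by the following lemma, proved in Section 3.

\begin{lem}\label{lem:dual}
Let $w\in X_0$ satisfy $a_0(w,\phi)=0$ for all $\phi\in X_0$ that vanish in $D_\rho$. Then
\[
\|w\|^2\leq C\|w\|_X\big(\|w\|_{L^2(D_\rho)}+\rho\|w\|_X\big).
\]
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:virtual}]
By \eqref{eq:w}, Lemma~\ref{lem:dual} applies to $w=\chi E_\rho-E_0$. Together with \eqref{eq:Garding} and \eqref{eq:inside}, it gives
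\[
\|w\|_X^2\leq C(\|w\|^2+\delta^2)\leq C_1\big(\rho\|w\|_X^2+\delta\|w\|_X+\delta^2\big).
\]
Choose $\rho_0$ with $C_1\rho_0\leq1/2$. For $\rho<\rho_0$ we obtain
\begin{equation}\label{eq:half}
\|w\|_X\leq C\rho^{3/2}\|\psi\|_\T.
\end{equation}

Let $\psi'\in\T$ be a second boundary datum, with free field $E_0'$ and correction $r'$ as in \eqref{eq:r}. Take $\phi=E_0'-r'$ in \eqref{eq:w}. This field has the same trace as $E_0'$, and $a_0(w,E_0')=0$ because $w\in X_0$. Therefore
\[
\omega\,|\langle\nu\wedge(H_\rho-H_0),E_0'\rangle|=|a_0(w,r')|\leq C\rho^3\|\psi\|_\T\|\psi'\|_\T.
\]
By the duality in (i), this proves \eqref{eq:main}.

Finally, let $K$ be the space of solutions $E_\rho$ with $\psi=0$. By \eqref{eq:half}, its elements vanish outside $D_\rho$, which is the uniqueness claimed. It also follows that the functional $a_\rho(E_0-r,\cdot)$ vanishes on $K$. By (ii) and the symmetry of $a_\rho$, there is then $u\in X_0$ with $a_\rho(u,\cdot)=-a_\rho(E_0-r,\cdot)$ on $X_0$. The field $E_\rho=u+E_0-r$ is a solution with trace $\psi$.
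\end{proof}

\begin{rem}
Simple connectedness of $D$ and $\Omega$, assumed in \cite{BL}, was not used. The proof also applies unchanged to a Lipschitz domain $D$ and to any regular anisotropic layer with $\sigma_\rho\geq\gamma_0\rho^{-2}I$ in which $\varepsilon_\rho$, $\mu_\rho$ and $\mu_\rho^{-1}$ are bounded independently of $\rho$.
\end{rem}

\begin{rem}
The layer permeability in \eqref{eq:virtual} is the one in the statement and in the proofs of \cite{BL}. Formula (2.3) of the arXiv version prints $\beta_0\rho^2$ instead, apparently by misprint. The theorem holds under that reading too, and indeed uniformly for $\mu_\rho=\beta I$ in $S_\rho$ with $0<\beta\leq\beta_0$. Only \eqref{eq:Garding} needs a further argument.

Put $N^2=\|U\|^2+\delta\|U\|_X$. From \eqref{eq:loss}, and from \eqref{eq:Cacc} multiplied by $\beta$,
\[
\rho^{-1}\|U\|_{L^2(D_\rho)}+\|\nabla\wedge U\|_{L^2(D_\rho)}\leq CN.
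\]
The trace theorem in $D$ and in $\Omega\backslash\overline D$ provides a bounded extension operator $H(\nabla\wedge;D)\to X_0$. Dilating it, we get $Y\in X_0$ with $Y=U$ in $D_\rho$ and $\|Y\|_X\leq CN$. By \eqref{eq:w}, $a_0(U-r,\overline U-\overline Y)=0$. Hence
\[
\|U\|_X^2=a_0(U,\overline U)+(1+\omega^2)\|U\|^2\leq C\big(N\|U\|_X+\delta N+N^2\big).
\]
Young's inequality again gives $\|U\|_X\leq C(\|U\|+\delta)$.
\end{rem}

\section{Proof of Lemma~\ref{lem:dual}}

By (ii), there is $v\in X_0$ such that
\[
a_0(v,\phi)=\int_\Omega\overline w\cdot\phi\ dx\quad\mbox{for all $\phi\in X_0$},\qquad \|v\|_X\leq C\|w\|.
\]
Put $g=\nabla\wedge v$. In the sense of distributions in $\Omega$,
\begin{equation}\label{eq:g}
\nabla\wedge g=\omega^2v+\overline w.
\end{equation}
Since $g$ is divergence-free, taking the curl gives $-\Delta g=\omega^2g+\nabla\wedge\overline w$. By (iii), $g$ is continuous and
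\[
\sup_B|g|+\|\nabla\wedge g\|_{L^6(B)}\leq C\|w\|_X.
\]
Now \eqref{eq:g} and H\"older's inequality yield
\[
\begin{split}
\omega^2\|v\|_{L^2(D_\rho)}&\leq\|w\|_{L^2(D_\rho)}+|D_\rho|^{1/3}\|\nabla\wedge g\|_{L^6(B)}\\
&\leq\|w\|_{L^2(D_\rho)}+C\rho\|w\|_X.
\end{split}
\]
Lemma~\ref{lem:local} therefore provides $v^\sharp\in X_0$, equal to $v$ in $D_\rho$, with
\[
\|v^\sharp\|_X\leq C\big(\|w\|_{L^2(D_\rho)}+\rho\|w\|_X\big).
\]
The hypothesis on $w$ gives $a_0(w,v-v^\sharp)=0$, and so
\[
\|w\|^2=a_0(v,w)=a_0(v^\sharp,w)\leq C\|v^\sharp\|_X\|w\|_X.
\]
This proves Lemma~\ref{lem:dual}, and with it Theorems~\ref{thm:virtual} and \ref{thm:main}. \qed

\end{document}
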